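# A short proof of Yanagida's formula for the Virasoro Whittaker vector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yanagida proved that the Whittaker vector (Gaiotto state) of a generic Virasoro Verma module has factorized coefficients in the Jack basis. We give a short proof that derives the formula. In $N$ variables, the Whittaker conditions give Bessel's equation with $x\,d/dx$ replaced by a Cherednik operator. Cycling the variables turns this into a two-term recursion that removes one column of the Young diagram. The proof uses no Pieri rule, norm formula, Cauchy identity or summation identity.

## 1. The theorem

Let $\Lambda=\mathbb C[p_1,p_2,\dots]$ be the ring of symmetric functions and $\widehat\Lambda$ its completion by degree. Put $d_n=n\,\partial/\partial p_n$. Fix $\alpha\in\mathbb C$, $\beta\in\mathbb C\setminus\mathbb Q_{\le0}$ and a square root of $\beta$. Set

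$$
\rho=\frac{\beta^{1/2}-\beta^{-1/2}}{\sqrt2},\qquad c=1-12\rho^2,\qquad h=\tfrac12\alpha(\alpha-2\rho),\qquad u=\sqrt{2\beta}\,\alpha .
$$

Write $P_\lambda=P_\lambda^{(1/\beta)}$ for the monic Jack function [M, VI.10].

As in [Y1], identify the Heisenberg Fock space with $\Lambda$ by $a_{-n}=\sqrt{\beta/2}\,p_n$ and $a_n=\sqrt{2/\beta}\,d_n$ for $n\ge1$, and $a_0=\alpha$. The Feigin–Fuchs operators $\mathcal L_n=\frac12\sum_m{:}a_ma_{n-m}{:}-(n+1)\rho a_n$ make $\Lambda$ a Virasoro module of central charge $c$. For $n\geq1$ they read

$$
\beta\mathcal L_n=\sum_{k=1}^{n-1}d_kd_{n-k}+\beta\sum_{m\ge1}p_md_{n+m}+\bigl(u+(n+1)(1-\beta)\bigr)d_n. \tag{1}
$$

Let $M_h$ be the Verma module. Let $\Psi:M_h\to\Lambda$ be the module map with $|h\rangle\mapsto1$, extended to the completions. This is the map $\iota_\beta\circ\psi$ of [Y1]. For $a\in\mathbb C$, a *Gaiotto state* is a vector $v_G\in\widehat M_h$ with

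$$
L_1v_G=a\,v_G,\qquad L_nv_G=0\quad(n\ge2).
$$

For a partition $\lambda$, put

$$
H_\lambda=\prod_{(i,j)\in\lambda}\bigl(\lambda_i-j+1+\beta(\lambda'_j-i)\bigr),\qquad
K_\lambda=\prod_{(i,j)\in\lambda}\bigl(j+1+u-(i+1)\beta\bigr).
$$

**Theorem.**

**(A)** *Let $\alpha$ and $a$ be arbitrary. If $w=\sum_\lambda C_\lambda P_\lambda\in\widehat\Lambda$ satisfies $\mathcal L_1w=aw$ and $\mathcal L_nw=0$ for $n\ge2$, then*

$$
H_\lambda K_\lambda\,C_\lambda=(\beta a)^{|\lambda|}\,C_\emptyset\qquad\text{for every }\lambda .
$$

**(B)** (Yanagida's formula.) *Suppose that $M_h$ is irreducible, as it is for generic $(c,h)$. Then there is a unique Gaiotto state of the form $v_G=|h\rangle+\cdots$, no $H_\lambda K_\lambda$ vanishes, and*

$$
\Psi(v_G)=\sum_\lambda\frac{(\beta a)^{|\lambda|}}{H_\lambda K_\lambda}\,P_\lambda. \tag{2}
$$

Part (B) is the main theorem of [Y1, §1.6], with two misprints in the arXiv text corrected.

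* The factor $\frac1{12}$ printed there in $h$ should be $\frac12$, as in [Y1, §1.3].
* The second product there omits the box $(1,1)$. This box must be included when $C_\emptyset=1$, because (1) gives $\beta\mathcal L_1p_1=2+u-2\beta=K_{(1)}$. The recursion in [Y1] forces the same factor. For all $\lambda\neq\emptyset$, the printed coefficients are those of the scalar multiple $\beta^{-1}K_{(1)}v_G$.

## 2. Earlier proofs, and what is new

Yanagida [Y1] uses the split form of the Calogero–Sutherland Hamiltonian to express $C_\lambda$ as a sum over the corners of $\lambda$, weighted by explicit Pieri coefficients. He then checks that the product formula satisfies this recursion. The check requires two rational function identities, which he proves by computing residues.

The simplest earlier proof I know comes from Bonzom, Chapuy and Dołęga [BCD, §2]. Up to a change of variables, their generating function of $b$-monotone Hurwitz numbers is the series (2). They verify an evolution equation for it, which is Yanagida's recursion in operator form, and deduce the Virasoro constraints. In place of residues they use the following results of Stanley [S]:

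* the support of the Pieri rule;
* the Cauchy identity, with the hook formula for the norms;
* the coefficients of $p_1^n$ and $p_2p_1^{n-2}$ in the hook-normalized Jack function.

Generalizations use more machinery. The $\mathcal W$-algebra version [CDO] uses Nazarov–Sklyanin operators and Kerov's co-transition measure. The $q$-version [Y2] uses the Ding–Iohara–Miki algebra.

The series (2) is also a Jack hypergeometric series ${}_0F_1$. Differential equations for Jack hypergeometric series are studied in [K, CS] and, by means of Dunkl operators, in [L]. The Virasoro constraints were obtained as a limit of Kaneko's equations in [MMS].

**What is new here is the proof.** Both [Y1] and [BCD] start from the answer and check it against a sum over corners. We derive a two-term recursion whose coefficient is already the required product, so there is no sum to evaluate. The products $H_\lambda$ and $K_\lambda$ come from the two linear factors of a single quadratic polynomial. To my knowledge this derivation has not appeared before.

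The tools are classical. Step 1 uses the power-sum form of a Dunkl operator, as in [NS, SV]. Step 2 uses the cyclic operator of Knop and Sahi [KS, §4]. Both computations are given in full. We use none of the lemmas of [Y1] and none of the results of Stanley listed above.

## 3. The proof

On polynomials, or formal power series, in $x_1,\dots,x_N$, let $s_{ij}$ exchange $x_i$ and $x_j$. Put $\partial_{ij}=(x_i-x_j)^{-1}(1-s_{ij})$. The Dunkl and Cherednik operators are

$$
T_i=\frac{\partial}{\partial x_i}+\beta\sum_{j\ne i}\partial_{ij},\qquad
\xi_i=x_iT_i+\beta\sum_{j>i}s_{ij}.
$$

Directly from the definition, $[T_i,x_j]=-\beta s_{ij}$ for $i\neq j$.

By triangularity, the $P_\lambda$ with $\ell(\lambda)\le N$ restrict to a basis of the symmetric polynomials in $N$ variables, and the other $P_\lambda$ restrict to zero. We need two standard facts, for $\ell(\lambda)\le N$.

* **(J1)** The $\xi_i$ commute, and for every symmetric polynomial $F$,
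$$F(\xi_1,\dots,\xi_N)P_\lambda=F(\bar\lambda_1,\dots,\bar\lambda_N)P_\lambda,\qquad \bar\lambda_i=\lambda_i+\beta(N-i).$$
* **(J2)** $x_1\cdots x_N\,P_\lambda=P_{(\lambda_1+1,\dots,\lambda_N+1)}$.

Fact (J1) is one of the usual definitions of Jack polynomials. See [KS, Lemma 2.3 and Corollary 3.2], whose operators are our $\beta^{-1}\xi_i-(N-1)$. For completeness, the appendix derives both facts from the second-order eigenvalue equation, which [Y1] and [BCD] also take as given.

Let $w$ be as in (A). Fix $N\ge1$ and put

$$
z=\beta a,\qquad q(t)=t\,\bigl(t+u+1-\beta(N+1)\bigr).
$$

### Step 1. The Whittaker conditions give Bessel's equation

Write $y=x_N$. In the formulas below, $d_n$ and $\mathcal L_n$ are applied in $\widehat\Lambda$, and the result is then restricted to $N$ variables.

Divided differences kill symmetric functions. So for $f\in\widehat\Lambda$ the chain rule gives

$$
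\xi_Nf=y\frac{\partial f}{\partial y}=\sum_{n\ge1}y^n\,d_nf. \tag{3}
$$

For $n\ge1$ we also have

$$
\xi_Ny^n=ny^n+\beta\sum_{j<N}\sum_{m=0}^{n-1}x_j^m\,y^{n-m}
=\bigl(n(1-\beta)+\beta N\bigr)y^n+\beta\sum_{m=1}^{n-1}p_m\,y^{n-m}.
$$

The operator $\xi_N$ obeys the Leibniz rule when one factor is symmetric. Applying it to (3) therefore gives

$$
\xi_N^2f=\sum_{n\ge1}y^n\Bigl(\sum_{k=1}^{n-1}d_kd_{n-k}+\beta\sum_{m\ge1}p_md_{n+m}+\bigl(n(1-\beta)+\beta N\bigr)d_n\Bigr)f .
$$

Add $u+1-\beta(N+1)$ times (3) and compare with (1). The result is $q(\xi_N)f=\beta\sum_{n\ge1}y^n\mathcal L_nf$. For $f=w$ this says

$$
q(\xi_N)\,w=z\,x_N\,w. \tag{4}
$$

### Step 2. Cycle the variables

Let $(\omega f)(x_1,\dots,x_N)=f(x_N,x_1,\dots,x_{N-1})$ and $\Phi=x_N\omega$. For $i<N$ we have

$$
\xi_i\,x_N=x_N(\xi_i-\beta s_{iN}),\qquad (\xi_i-\beta s_{iN})\,\omega=\omega\,\xi_{i+1}.
$$

The first identity follows from $[T_i,x_N]=-\beta s_{iN}$, and the second is a relabelling of the variables. Together they give $\xi_i\Phi=\Phi\xi_{i+1}$.

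Since $w$ is symmetric, (4) says that $q(\xi_N)w=z\Phi w$. Hence, for $0\le k<N$,

$$
q(\xi_{N-k})\,\Phi^kw=\Phi^k\,q(\xi_N)\,w=z\,\Phi^{k+1}w .
$$

Chain these $N$ equations. Since $\Phi^N$ is multiplication by $x_1\cdots x_N$, we obtain

$$
q(\xi_1)\cdots q(\xi_N)\,w=z^N\,x_1\cdots x_N\,w. \tag{5}
$$

### Step 3. Compare coefficients

Given $\lambda\ne\emptyset$, take $N=\ell(\lambda)$ and $\mu=(\lambda_1-1,\dots,\lambda_N-1)$. By (J1) and (J2), comparing the coefficients of $P_\lambda$ in (5) gives

$$
C_\lambda\;\prod_{i=1}^N\bigl(\lambda_i+\beta(N-i)\bigr)\;\prod_{i=1}^N\bigl(\lambda_i+1+u-(i+1)\beta\bigr)=z^N\,C_\mu .
$$

The first product consists of the factors of $H_\lambda$ in the first column of $\lambda$, and the remaining factors of $H_\lambda$ form $H_\mu$. The second product consists of the factors of $K_\lambda$ at the ends of the rows, and the remaining factors of $K_\lambda$ form $K_\mu$. Multiplying by $H_\mu K_\mu$ therefore gives

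$$
H_\lambda K_\lambda C_\lambda=z^{|\lambda|-|\mu|}\,H_\mu K_\mu C_\mu .
$$

Induction on the number of columns proves (A). ∎

### Deduction of (B)

Existence and uniqueness follow from the usual duality argument. As $M_h$ is irreducible, its contravariant form identifies $\widehat M_h$ with the full dual of $M_h\cong U(\mathrm{Vir}_-)$. Under this identification, a Gaiotto state $|h\rangle+\cdots$ is a linear functional $\chi$ with

$$
\chi(1)=1,\qquad \chi(L_{-n}X)=a\,\delta_{n,1}\,\chi(X)\quad\bigl(n\ge1,\ X\in U(\mathrm{Vir}_-)\bigr).
$$

These conditions determine $\chi$. They are satisfied by the character $L_{-n}\mapsto a\delta_{n,1}$, which exists because $[\mathrm{Vir}_-,\mathrm{Vir}_-]$ is spanned by the $L_{-n}$ with $n\geq3$.

Now (A) applies to $w=\Psi(v_G)$, with $C_\emptyset=1$. The case $a=1$ shows that $H_\lambda K_\lambda\ne0$. Formula (2) follows for every $a$. ∎

**Remark.** Step 2 works for any polynomial $q$. By (3), $\xi_Ne^{p_1}=x_Ne^{p_1}$. So Steps 2 and 3 with $q(t)=t$ give $e^{p_1}=\sum_\lambda P_\lambda/H_\lambda$. This hook formula, which is an input in [BCD], is here the first-order case of the argument.

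## Appendix. Proof of the standard facts (J1) and (J2)

The arguments here are well known. Put $\theta_i=x_i\,\partial/\partial x_i$. We use only that $P_\lambda$ equals $m_\lambda$ plus terms lower in dominance order, and that it is an eigenfunction of the Laplace–Beltrami operator [S, Theorem 3.1], written as

$$
\Delta=\sum_i\theta_i^2+2\beta\sum_{i<j}\frac{1}{x_i-x_j}\,(x_i\theta_i-x_j\theta_j).
$$

**(a) Commutativity.** We have $[T_i,x_j]=-\beta s_{ij}$ for $j\ne i$, and $[T_i,x_i]=1+\beta\sum_{j\ne i}s_{ij}$. For $i\ne j$, the Jacobi identity shows that $[[T_i,T_j],x_k]$ is zero if $k\ne i,j$, and equals $\pm\beta[T_i+T_j,s_{ij}]=0$ otherwise. Since $[T_i,T_j]$ also kills $1$, it vanishes.

The operator $\xi_i$ commutes with permutations of $x_{i+1},\dots,x_N$. So for $i<j$,

$$
[\xi_i,\xi_j]=[x_iT_i+\beta s_{ij},\,x_jT_j]=x_ix_j[T_i,T_j]=0 .
$$

**(b) Symmetry.** For $s=s_{i,i+1}$ we have $s\xi_i=\xi_{i+1}s+\beta$ and $s\xi_{i+1}=\xi_is-\beta$, and $s$ commutes with the other $\xi_j$. Thus $s$ commutes with $\xi_i+\xi_{i+1}$ and $\xi_i\xi_{i+1}$, and hence with $F(\xi)$. So $F(\xi)$ preserves symmetric polynomials.

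**(c) Triangularity.** The definition of $\xi_i$ can be rewritten as

$$
\xi_i=\theta_i+\beta(N-i)+\beta\sum_{j\ne i}x_{\max(i,j)}\,\partial_{ij}. \tag{6}
$$

Let $V_\lambda$ be the span of the monomials whose sorted exponent vector is at most $\lambda$ in dominance order. Let $i<j$, and consider a monomial in which $x_i,x_j$ have exponents $r\ge t$, in either order. The operator $x_j\partial_{ij}$ replaces these two powers by $\pm\sum_{k=1}^{r-t}x_i^{r-k}x_j^{t+k}$.

The terms with $k<r-t$ have a strictly smaller sorted exponent vector. In the term $k=r-t$, the exponent of $x_i$ is smaller than that of $x_j$. So if the monomial lies in $V_\lambda$, all these terms lie in $V_\lambda$ and none is $x^\lambda$. By (6), $\xi_i$ preserves $V_\lambda$ and multiplies the coefficient of $x^\lambda$ by $\bar\lambda_i$.

**(d) Conclusion.** For symmetric $f$, formula (6) and the identity $s_{ij}\theta_if=\theta_jf$ give

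$$
\sum_i\xi_i^2f=\sum_i\bigl(\theta_i+\beta(N-i)\bigr)^2f+2\beta\sum_{i<j}\frac{x_j(\theta_if-\theta_jf)}{x_i-x_j}
=\Delta f+\beta^2\sum_i(N-i)^2f .
$$

So $P_\lambda$ is an eigenfunction of $\sum_i\xi_i^2$, and by (c) its eigenvalue is $\varepsilon_\lambda=\sum_i\bar\lambda_i^2$. For $\nu<\lambda$ we have $\varepsilon_\lambda-\varepsilon_\nu=A+B\beta$ with positive integers $A$ and $B$. This is nonzero because $\beta\notin\mathbb Q_{\le0}$. Hence every symmetric element of $V_\lambda$ with eigenvalue $\varepsilon_\lambda$ is a multiple of $P_\lambda$.

By (a)–(c), $F(\xi)P_\lambda$ is such an element, and its coefficient of $x^\lambda$ is $F(\bar\lambda)$. This proves (J1).

Finally, put $e=x_1\cdots x_N$ and $\kappa=(\lambda_1+1,\dots,\lambda_N+1)$. The polynomial $eP_\lambda$ is symmetric, lies in $V_\kappa$, and contains $x^\kappa$ with coefficient $1$. Since $\xi_ie=e(\xi_i+1)$, (J1) shows that it has eigenvalue $\varepsilon_\kappa$. This proves (J2). ∎
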